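\documentclass[nofootinbib,reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\begin{document}

\title{Searching for New Physics with an Optimal Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinforcement learning (RL) can propose small sets of SMEFT operators that
explain experimental anomalies, but it cannot say what it has missed. In this
paper, we replace the trained policy by an explicit one, which has no adjustable
parameters and works for any dependence of the observables on the Wilson
coefficients. It finds every acceptable set of $k$ operators out of $N$. We bound
the number of fits needed to reach each set in terms of its ``synergy,'' which
measures how much its operators rely on one another. Up to a factor $N$ and a
factor depending only on $k$, no policy that learns from fits has a better
worst-case guarantee. For linear observables, we also bound the cost of a complete
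search, averaged over the direction of the anomalies, independently of the
response matrix. Finally, we give an example in which the RL training has zero
expected gradient, while our policy succeeds within half of the same budget.
\end{abstract}

\maketitle

Machine learning is beginning to take over a task that used to be left to
intuition: deciding which kinds of new physics (NP) should be confronted with the
data. Within the Standard Model Effective Field Theory (SMEFT) \cite{Warsaw}, this
means choosing a few operators from a long list. Genetic algorithms
\cite{HMS,Mantani}, language models \cite{HS} and reinforcement learning (RL)
\cite{KBL,Kumar} have all been used to make the choice. How well can it be made,
and when can one be sure that nothing has been overlooked? In this paper, we answer
these questions for the RL problem posed by Kumar, Bouchard and London \cite{KBL}.

In Ref.~\cite{KBL}, a policy selects operators one by one from a vocabulary of
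$N=912$, and is rewarded by the drop in $\chi^2$. For a dataset with ten fictitious
anomalies, it produced 21 acceptable sets of six operators, against 16 for a genetic
algorithm. Ref.~\cite{Kumar} adds a critic and a reward for diversity. These searches
do not establish that their lists are complete, or that fewer operators would not
do. An exhaustive search would, but there are $7.9\times10^{14}$ sets of six.

Statisticians know this task as subset selection. Branch and bound
\cite{FW,LL} gives complete answers for convex fits, but its speed is established
by experiment. For linear fits, geometric methods approximate the best subset in
a time of order $N^{k-1}$ \cite{HIM,CO}, and polynomial algorithms exist for
matrices with special structure \cite{DDW}. We know of no earlier bound that saves
a fixed fraction of the exponent $k$ for general nonlinear observables, or of a
matching lower bound. We derive both.

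We first state the problem. Let $\chi^2(X)$ be the global minimum of $\chi^2$ when
only the Wilson coefficients (WCs) of the operators in the set $X$ may be nonzero.
Computing this number is one \emph{fit}. The \emph{gain} of $X$ is
\begin{equation}
g(X)=\chi^2_{\rm SM}-\chi^2(X)~.
\end{equation}
It vanishes for the empty set, and cannot decrease when an operator is added. We
assume nothing else about it. Thus the observables may be nonlinear, and the WCs
may be real or complex, bounded or not.

A \emph{solution} is a set $S$ of $k$ operators with $\chi^2(S)\le\tau$. That is,
$g(S)\ge\Delta$, where $\Delta=\chi^2_{\rm SM}-\tau>0$. With $m$ observables, the
criterion of Ref.~\cite{KBL} takes $\tau$ to be the 90\% quantile for $m-k$ degrees
of freedom. The minimal solutions are obtained by trying $k=1,2,\dots$ in turn. We
write $M=\binom Nk$.

Two quantities control the difficulty of the search. The first is the
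\emph{synergy} of a solution $S$. This is the smallest $F\ge1$ such that
\begin{equation}\label{eq:syn}
\sum_{i\in X}\big[g(X)-g(X\setminus i)\big]\le F\,g(X)
\quad\text{for all }X\subseteq S~.
\end{equation}
Each bracket is the squared significance of one WC in the fit to $X$. The sum of
these is compared with the total gain. (Inequalities of this form define
self-bounding functions in probability theory \cite{BLM,FV}. A related ratio is
used to analyze greedy regression in Ref.~\cite{DK}.)

No bracket exceeds $g(X)$, so every solution has synergy at most $k$. It is much
smaller in three common situations. (i) If the reward for an operator never grows
as others are added, the synergy is 1. Indeed, each bracket is then at most the
reward earned by $i$ when $X$ is built in a fixed order, and these rewards sum to
$g(X)$. (ii) If $S$ splits into groups of at most $j$ operators whose gains add, the
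synergy is at most $j$, because each bracket is at most the gain of its own group.
This allows arbitrary cancellations inside a group. (iii) In a nondegenerate linear
fit, the brackets are the squared projections of the data on unit vectors whose Gram
matrix is the correlation matrix of the fitted WCs. The largest eigenvalue of this
matrix is then an admissible $F$ for that $X$.

The second quantity is the \emph{effective number of solutions},
\begin{equation}\label{eq:Z}
Z=\sum_{|S|=k}\min\big\{1,\;e^{[\tau-\chi^2(S)]/2}\big\}~.
\end{equation}
A solution counts as 1, and any other set counts as its likelihood relative to the
threshold. The policy does not need to know $Z$.

For $0\le t\le k$ and $1\le F\le k$, define
\begin{equation}\label{eq:theta}
\theta_t(F)=\Delta\prod_{j=t+1}^{k}\max\Big\{0,\;1-\frac Fj\Big\}~.
\end{equation}
For example, $\theta_t(1)=t\Delta/k$. These thresholds fall continuously as $F$
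grows, and for $t<k$ they reach zero by $F=k$. The search is then specified as
follows:
\begin{itemize}
\item {\bf State:} a pool of fitted sets with fewer than $k$ operators. Initially
it holds only the empty set.
\item {\bf Priority:} for a set $X$ of $t$ operators, the smallest $F\in[1,k]$ for
which $g(X)\ge\theta_t(F)$.
\item {\bf Policy:} remove from the pool a set whose priority value is smallest.
\item {\bf Action:} fit each one-operator extension of this set that has not yet
been fitted. Extensions with fewer than $k$ operators join the pool. Those that are
solutions are reported.
\end{itemize}
We say that \emph{stage $F$} ends at the first moment when the pool has no set of
priority $\le F$.

Best-first search is an old idea \cite{Jelinek,HNR}, and it has been applied to
sparse fits \cite{SM}. Thresholds linear in the depth are used in lattice enumeration
\cite{GNR}. What is new here is the choice of Eq.~(\ref{eq:theta}) as a priority,
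together with the next two results.

{\bf Theorem 1.} \emph{Consider any environment and any $F\in[1,k]$. By the end of
stage $F$, every solution of synergy $\le F$ has been reported, and the number of
fits is at most}
\begin{equation}\label{eq:cost}
\sum_{t=0}^{k-1}\min\Big\{\binom N{t+1},\;(N-t)L_t\Big\}~,
\end{equation}
\emph{where}
\begin{equation}\label{eq:L}
L_t=\binom Nt\min\Big\{1,\;\frac ZM\,e^{[\Delta-\theta_t(F)]/2}\Big\}~.
\end{equation}
\emph{In particular, stage $k$ gives the complete list of solutions.}

To prove the first statement, let $X_k$ be a solution of synergy $\le F$. Given a
subset $X_j$ with $j$ operators, form $X_{j-1}$ by deleting the operator with the
smallest bracket in Eq.~(\ref{eq:syn}). This bracket is at most $Fg(X_j)/j$, and
gains are nonnegative. Hence
\begin{equation}
g(X_{j-1})\ge\max\{0,1-F/j\}\,g(X_j)~,
\end{equation}
so that $g(X_t)\ge\theta_t(F)$ for all $t$. The sets $X_0,\dots,X_{k-1}$ therefore
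all have priority $\le F$. Stage $F$ cannot end while one of them is in the pool,
and each has entered the pool by the time its predecessor has been extended. Thus
$X_k$ is fitted and reported.

For the cost, call a set of $t$ operators \emph{promising} if its gain is at least
$\theta_t(F)$. Only promising sets are extended before stage $F$ ends. Suppose that
they form a fraction $q$ of all sets of size $t$. Choose a set of size $k$ at
random, and then a subset of size $t$ at random. The subset is uniformly
distributed, so at least $qM$ sets of size $k$ contain a promising set. Each of these
has $\chi^2\le\tau+\Delta-\theta_t(F)$. From Eq.~(\ref{eq:Z}),
\begin{equation}
Z\ge qM\,e^{-[\Delta-\theta_t(F)]/2}~.
\end{equation}
There are thus at most $L_t$ promising sets. Each has $N-t$ extensions, and no set
is fitted twice. This proves Theorem 1.

The search can therefore be stopped at any time with a certificate: every solution
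not yet reported has a synergy at least equal to the smallest priority in the
pool.

We next show that Eq.~(\ref{eq:cost}) cannot be improved much. By a policy we now
mean any adaptive, possibly random, rule that learns about the environment by
requesting fits. It may fit sets of any size and see the resulting pulls. This
covers RL, genetic algorithms and random search. We say that the policy finds $S$
when it fits $S$; a policy that infers $S$ in another way can do so at the cost of
one more fit.

{\bf Theorem 2.} \emph{Let $a_k=(k+2^k)k^k$ and $b_k=(4k)^ka_k$. Fix
$F\in[1,k]$ and a number $Z_0\ge a_k\max\{1,Me^{-\Delta/2}\}$. Let
$L=\max_{t<k}L_t$, evaluated at $Z=Z_0$. For every policy, there is an environment
with $Z\le Z_0$ and a unique solution, of synergy $\le F$, that the policy finds
within $Q$ fits with probability at most $b_kQ/L$.}

In comparison, Theorem 1 guarantees success within $kNL$ fits. Apart from the
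factor $a_k$, the condition on $Z_0$ is no restriction: any environment with a
solution has $Z\ge\max\{1,Me^{-\Delta/2}\}$.

The proof hides a random set under a uniform background, as is done in lower
bounds for combinatorial auctions \cite{MSV}. Write $\theta_j=\theta_j(F)$, and
let $t$ be such that $L_t=L$. If $t=0$, then $L\le1$ and there is nothing to
prove. Otherwise, put
\begin{equation}
p=\min\Big\{1,\frac{Z_0}{a_kM}e^{(\Delta-\theta_t)/2}\Big\}~,\quad
n=\lfloor Np^{1/t}\rfloor~.
\end{equation}
Then $(n+1)^t>N^tp\ge L/a_k$. If $n<k$, this gives $L<b_k$, and the claim is again
trivial. So assume that $n\ge k$.

Let $V$ be the first $n$ operators, and let $S$ be a uniformly random subset of $V$
of size $k$. Set $g(X)=\Delta$ for $|X|>k$. For $|X|\le k$, set
\begin{equation}\label{eq:hard}
\begin{aligned}
g(X)&=\theta_{j(X)}~,\\
j(X)&=\max\big\{\min(t,|X\cap V|),\,|X\cap S|\big\}~.
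\end{aligned}
\end{equation}
This gain is nondecreasing in $X$, and $S$ is its only solution. The subsets of $S$
have gain $\theta_{|X|}$. Since
\begin{equation}\label{eq:inc}
\theta_j-\theta_{j-1}=\min\{\theta_j,\,F\theta_j/j\}~,
\end{equation}
they obey Eq.~(\ref{eq:syn}).

This gain is produced by one polynomial observable, with WCs $c_i\in[-1,1]$. Take
its pull to be
\begin{equation}\label{eq:real}
\sum_X\sqrt{\tau+\Delta-g(X)}\;\prod_{i\in X}c_i^2\prod_{i\notin X}(1-c_i^2)~.
\end{equation}
If only the WCs in a set $Y$ are nonzero, this is a weighted average over
$X\subseteq Y$. It is smallest when these WCs all equal 1, so
$\chi^2(Y)=\tau+\Delta-g(Y)$, as required. The best-fit point and its pull reveal
nothing beyond $g(Y)$.

We now check that $Z\le Z_0$. Because $F\ge1$, both $\theta_j$ and $\theta_j/j$ are
nondecreasing. By Eq.~(\ref{eq:inc}), $\theta_j$ is then convex in $j$. A set with
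$j(X)=j\le t$ has at least $j$ operators in $V$, and one with $j(X)=j>t$ has exactly
$j$ in $S$. Therefore
\begin{equation}
\begin{aligned}
Z\le{}&\sum_{j\le t}n^jN^{k-j}e^{(\theta_j-\Delta)/2}\\
&+\sum_{j>t}\binom kj N^{k-j}e^{(\theta_j-\Delta)/2}~.
\end{aligned}
\end{equation}
By convexity, each term of the first sum is at most the larger of the terms $j=0$
and $j=t$. These are bounded by $N^ke^{-\Delta/2}$ and
$N^kp\,e^{(\theta_t-\Delta)/2}$. In the second sum, the factor multiplying
$\binom kj$ is at most the larger of its values at $j=0$ and $j=k$, which are
$N^ke^{-\Delta/2}$ and 1. Since $N^k\le k^kM$, all of these are at most
$k^kZ_0/a_k$. Hence $Z\le(k+2^k)k^kZ_0/a_k=Z_0$.

Finally, run the policy, with the same random numbers, in the environment obtained
by omitting $|X\cap S|$ from Eq.~(\ref{eq:hard}). Its requests there are independent
of $S$. The two runs agree until a set is requested with $|X|\le k$ and
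$|X\cap S|>t$, and finding $S$ requires such a request. For a fixed $X$, the
probability of this event is at most
\begin{equation}\label{eq:hit}
\binom k{t+1}^2\Big/\binom n{t+1}\le\frac{(2k)^k}{n^t}\le\frac{b_k}{L}~,
\end{equation}
where the last step uses $n^t\ge(n+1)^t/2^k$. Summing over $Q$ requests bounds the
success probability, averaged over $S$, by $b_kQ/L$. For some $S$ it is no larger
than this average. This proves Theorem 2.

Together, the theorems fix the exponent of the search. Let $k\to\infty$ with
$\ln k=o(\ln N)$. Hold fixed $F$ and the ratio
\begin{equation}
s=\frac{\Delta}{2\ln M}>1~,
\end{equation}
and take $Z_0=M^{o(1)}$. Then $N$, $a_k$ and $b_k$ are all $M^{o(1)}$. With $x=t/k$,
we have $\theta_t/\Delta=x^F+o(1)$ and $\binom Nt=M^{x+o(1)}$. The optimal
worst-case number of fits is therefore $M^{\alpha+o(1)}$, with
\begin{equation}
\alpha=\max_{0\le x\le1}\min\big\{x,\;x-1+s(1-x^F)\big\}<1~.
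\end{equation}
The two arguments cross at $x_*=(1-1/s)^{1/F}$. The second is concave, with slope
$1-sFx_*^{F-1}$ at $x_*$. This equals $1-s$ for $F=1$, and is at most $1-F(s-1)$ in
general. Thus, if $F=1$ or $s\ge1+1/F$,
\begin{equation}\label{eq:alpha}
\alpha=(1-1/s)^{1/F}~.
\end{equation}
One policy attains this exponent for all $F$ and $s$ at once.

Weaker anomalies are easier still. Convexity gives
$\Delta-\theta_t\le(k-t)F\Delta/k$, while
$\binom Nt/M\le[k/(N-k+1)]^{k-t}$. So if
$F\Delta\le2k\ln[(N-k+1)/k]$, then $L_t\le Z$, and stage $F$ takes at most $kNZ$
fits.

For particular data, $Z$ can greatly exceed the true number of solutions, $n_{\rm
sol}$. On average it does not. Suppose that the WCs are bounded, the predictions
continuous, and the covariance matrix fixed. In whitened units, $\chi^2(S)$ is the
squared distance of the data $y\in\mathbb R^m$ from a compact set. Kneser's
inequality \cite{Kneser} implies that the volume within distance $\lambda r$ of a
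compact set is at most $\lambda^m$ times that within distance $r$, for
$\lambda\ge1$. Each term of Eq.~(\ref{eq:Z}) is the integral of $e^{-v}$ over those
$v\ge0$ for which $\chi^2(S)\le\tau+2v$. Hence
\begin{equation}\label{eq:kneser}
\frac{\int Z\,d^my}{\int n_{\rm sol}\,d^my}\le
\int_0^\infty e^{-v}\Big(1+\frac{2v}\tau\Big)^{m/2}dv~.
\end{equation}

More can be said when the observables are linear in real, unbounded WCs, as they
are in Ref.~\cite{Kumar}. The gain $g(X)$ is then the squared projection of the
whitened pull vector $y$ on the span of the columns $X$ of the response matrix. Let
$y$ have a uniformly random direction, with $|y|^2=\chi^2_{\rm SM}$. Define
\begin{equation}
p_j(z)=\Pr\Big[{\rm Beta}\Big(\frac j2,\frac{m-j}2\Big)\ge
\frac z{\chi^2_{\rm SM}}\Big]
\end{equation}
for $j<m$, and $p_j=1$ for $j\ge m$.

In this setting, solutions of high synergy can be collected by fitting many
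operators at once. The idea comes from group testing and information-set decoding
\cite{Dorfman,Prange}. Divide the vocabulary into $N/4$ blocks of four (padding it
if necessary). For each unordered list of $k$ blocks, with repetitions allowed, fit
their union. If $\chi^2>\tau$, discard the list. Otherwise, split a largest block
in half, and treat the two resulting lists in the same way. If a list of $k$ distinct
single operators survives its fit, report it. We call this the \emph{pooled search}.

{\bf Theorem 3.} \emph{For every response matrix, the mean number of fits up to the
end of stage $F$ is at most}
\begin{equation}\label{eq:avg}
N+\sum_{t=1}^{k-1}(N-t)\binom Nt\,p_t\big(\theta_t(F)\big)~.
\end{equation}
\emph{The pooled search reports all solutions, of any synergy and for any data. Its
mean number of fits is at most}
\begin{equation}\label{eq:pool}
\binom{N/4+k-1}{k}\Big[1+\sum_{d=0}^{2k-1}2^{d+1}p_{\ell_d}(\Delta)\Big]~,
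\end{equation}
\emph{where $\ell_d=\max\{4k-2d,\,3k-d\}$.}

To see this, note that the span of at most $j<m$ columns lies in a fixed subspace of
dimension $j$. The squared projection of a random unit vector on this subspace has
the Beta distribution above. So $g(X)\ge z$ has probability at most $p_j(z)$
whenever $|X|\le j$. Counting the extensions of promising sets gives
Eq.~(\ref{eq:avg}). In the pooled search, every solution can be formed by taking one
operator from each block of some initial list. This property passes to one of the
two lists at each split, and such a list is never discarded, because its union
contains the solution. After $d$ splits, an initial list has at most $2^d$
descendants, each with at most $\ell_d$ operators. A descendant causes two more fits
only if its gain is at least $\Delta$. Summing over $d$ gives Eq.~(\ref{eq:pool})
and proves Theorem 3.

We now evaluate these bounds for the two examples of Ref.~\cite{KBL}. The numbers
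below follow from the formulas above and from the parameters of that reference; no
fits were run.

We begin with the $W$-mass anomaly. Here $k=2$, $m=27$, $\chi^2_{\rm SM}=51.8$ and
$\tau=34.4$. The policy takes a simple form: fit each operator alone, and then pair
it with all the others, in order of decreasing gain. Once the operators with
$g\ge8.7(2-F)$ have been treated, all acceptable pairs of synergy $\le F$ are known.
For $F=1$, we have $p_1=0.030$, and Eq.~(\ref{eq:avg}) is below $2.7\times10^4$. The
RL training used $5\times10^4$ fits, counting one per step, and gave no such
certificate.

We turn to the ten fictitious anomalies. Now $k=6$, $m=32$,
$\chi^2_{\rm SM}=178.3$ and $\tau=35.56$. This gives $\Delta=142.7$ and $s=2.08$,
for which the asymptotic exponent of Eq.~(\ref{eq:alpha}) is 0.52 at $F=1$ and 0.72
at $F=2$. Theorem 1 shows that stage 1 takes at most
\begin{equation}
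2.9\times10^{10}+7.2\times10^8\,Z
\end{equation}
fits. This holds for the actual data, and with any nonlinear terms included. The
right side of Eq.~(\ref{eq:kneser}) is below 4.4.

For linear observables, the probabilities $p_1,\dots,p_5$ in Eq.~(\ref{eq:avg}) at
$F=1$ are $3.7\times10^{-2}$, $9.5\times10^{-3}$, $1.8\times10^{-3}$,
$1.9\times10^{-4}$ and $8.7\times10^{-6}$. In Eq.~(\ref{eq:pool}), there are
$2.08\times10^{11}$ lists. The leading probabilities are $p_{24}=0.350$,
$p_{22}=0.163$, $p_{20}=0.060$ and $p_{18}=0.018$, and the bracket is below 3.4. The
results are collected in Table~\ref{tab:cost}.

\begin{table}[htb]
\begin{tabular}{|l|l|c|}
\hline\hline
Search & Guaranteed to find & Mean no.\ of fits\\ \hline
Exhaustive & all solutions & $7.9\times10^{14}$\\
Pooled & all solutions & $<7.1\times10^{11}$\\
Stage 1 & all of synergy 1 & $<4.7\times10^{10}$\\
\hline\hline
\end{tabular}
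\caption{Costs for $N=912$, $k=6$, $m=32$ and $\chi^2_{\rm SM}=178.3$, valid for
every linear response matrix. The mean is over the direction of the pull vector.
Pooled fits involve up to 24 operators.}
\label{tab:cost}
\end{table}

These numbers are far above the $1.25\times10^5$ training fits of Ref.~\cite{KBL},
but no policy can offer a general guarantee at that budget. Take
Eq.~(\ref{eq:hard}) with the parameters above, $F=1$, $t=3$ and $n=N$. The sets with
$j(X)=3,4,5,6$ contribute at most $0.26$, $0.001$, $0.038$ and $1$ to $Z$, so
$Z<1.3$. By Eq.~(\ref{eq:hit}), each fit succeeds with probability at most
$225/\binom{912}{4}$. Any policy limited to $1.25\times10^5$ fits thus finds the
solution with probability below $10^{-3}$. Ours finds it with certainty within
$3.0\times10^{10}$ fits.

As a last baseline, we compare directly with the training rule of Ref.~\cite{KBL},
which uses trajectories of ten operators. Consider a linear environment with the same
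$N$, $m$, $k$, $\tau$ and $\Delta$. Let 22 observables be insensitive to NP and
contribute $\tau$ to $\chi^2$. In the space of the other ten, with unit vectors
$e_i$, let the pull vector be $\sqrt{\Delta/6}\,(e_1+\dots+e_6)$. Six operators,
forming the solution $S$, have columns $e_1,\dots,e_6$. The remaining columns are
small generic perturbations of $e_7$, so that any ten columns are independent.

Every trajectory now ends with gain $\Delta$. The return from step $t$ onward is
therefore fixed by the first $t-1$ actions. The same is true after it is normalized
over the batch. But for any policy $\pi$, the mean of $\nabla\log\pi(a_t|s_t)$ over
the action $a_t$ is zero. Hence the expected gradient of the loss of
Ref.~\cite{KBL} vanishes identically, whatever the network and its weights. Random
search with 12500 trajectories contains $S$ in one of them with probability below
$4\times10^{-9}$. On the other hand, the subsets of $S$ have gain exactly
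$\theta_t(1)$, and adding any other operator to one of them raises the gain by less
than $\Delta/6$. Stage 1 of our policy thus extends only the 63 proper subsets of
$S$. It finds $S$ within $63\times912=57456$ fits.

Three limitations should be kept in mind. First, we have not produced the list of
operators for the data of Ref.~\cite{KBL}, and we do not claim that our policy
reaches their 21 solutions sooner than RL does. Second, real anomalies are not
isotropic, so Table~\ref{tab:cost} gives averages and not the cost for those data.
Third, Theorem 2 is a worst-case statement about policies that learn from fits, and
it uses an observable of high degree. It does not limit algorithms that exploit a
known linear or quadratic form of the predictions.

In this paper, we have given an explicit policy for the search for SMEFT explanations
of anomalies. It needs no training and eventually finds every solution. At each
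moment, it certifies which solutions can still be missing. Its worst-case cost is set
by the significance of the anomalies, the synergy of the solution and the effective
number of solutions, and its exponent is the best possible for any policy that learns
from fits.

\end{document}
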